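\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ms}{\mathbb S}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vf}{\mathbf f}
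\newcommand{\vU}{\mathbf U}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\ovr}{{\overline\rho}}
\allowdisplaybreaks

\title[Density-dependent permeability for hard-sphere fluids]{Darcy's law with a density-dependent permeability for compressible fluids under a hard-sphere pressure law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We homogenize the steady compressible Navier--Stokes equations with a hard-sphere pressure in a planar domain with holes of size $\eps^\alpha$ at distance $\eps$. At fixed Mach number and for every $\alpha>1$, the limit is Darcy's law. For $\alpha\le2$ the permeability is that of the Stokes problem. For $\alpha>2$ the fluid jams in front of each hole and expands behind it, and the permeability becomes an explicit, strictly decreasing function of the density, which also involves the bulk viscosity. For holes of critical size and small Mach number, the same mechanism gives a Brinkman law whose friction depends on the packing fraction. The results hold for all weak solutions, large forces, and holes of general shape.
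\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homogenization explains the laws of flow in porous media as limits of the equations of fluid mechanics in domains with many holes. For incompressible fluids the picture is due to Tartar \cite{Tar80} and Allaire \cite{All90a,All90b}. Large holes give Darcy's law, holes of a critical size give Brinkman's law, and smaller ones leave no trace. In the first two cases, the effective coefficient comes from a Stokes problem around one hole. For compressible fluids, tiny holes are treated in \cite{DFL17,FL15,LS18,NO23,NP22,OP23}. Much less is known when the holes do act on the flow. Masmoudi \cite{Mas02} derived Darcy's law for holes whose size is comparable to their distance $\eps$; see also \cite{HNO26}. For smaller holes, the laws of Darcy and Brinkman were obtained in a simultaneous low Mach number limit in \cite{HKS21} and \cite{BO22}, respectively. At fixed Mach number, Lu \cite{Lu26a,Lu26b} very recently derived Darcy's law for steady three-dimensional flows with a power-law pressure and holes of size $\eps^\alpha$, $1<\alpha<3/2$. In all these derivations the coefficient is still that of the Stokes problem.

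Chaudhuri and Oschmann \cite{CO26} began the study of homogenization for \emph{hard-sphere} pressures, which blow up at a maximal density $\ovr$. They showed that tiny holes do not change the evolutionary equations in two and three dimensions. We determine what the holes do to such a fluid when they are not negligible, for steady planar flows. The answer is a nonlinear law. For instance, for holes of size $\eps^\alpha$ with $\alpha>2$, shear viscosity $\mu$ and no bulk viscosity, the rescaled velocity converges to
\begin{equation}\label{example}
\vU=\frac1{\alpha-1}\left[\frac1{4\pi\mu}+\frac{\alpha-2}{2\pi\mu\,\big(1+\rho/(3\ovr)\big)}\right]\big(\rho\vf-\nabla p(\rho)\big).
\end{equation}
The incompressible theory would give the constant factor $1/(4\pi\mu)$. To our knowledge, this is the first derivation of Darcy's law from the compressible Navier--Stokes equations at fixed Mach number for all algebraic hole sizes, and the first in which the permeability depends on the density.

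\medskip
\paragraph{\bf Challenges for small holes at fixed Mach number}
At distance $r$ from a hole, the viscous stress has size $\eps^2/r$. For $\alpha>2$ it is much larger than the ambient pressure near the hole, so the flow there is far from incompressible. The restriction $\alpha<3/2$ in \cite{Lu26a,Lu26b} is the three-dimensional counterpart of $\alpha<2$. Beyond this threshold the local problem is a free boundary problem, related to the free/congested models of \cite{LM99,PZ15}, and no linear cell problem is available to supply oscillating test functions. We show that each hole is surrounded by three layers:
\begin{center}
\begin{tabular}{llll}
distance to the hole & upstream half & downstream half & drag coefficient\\ \hline
$\eps^2\ll r\ll\eps$ & incompressible & incompressible & $k_0$ (Stokes)\\
$r_*\ll r\ll\eps^2$ & free compression & free expansion & $k_1$ (Lam\'e)\\
$\eps^\alpha\ll r\ll r_*$ & jammed, $\rho\approx\ovr$ & free expansion & $k_2$
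\end{tabular}
\end{center}
The radius $r_*$ depends on the ambient density, and this is the source of the nonlinearity.

The main difficulty is to locate $r_*$. The fluid that reaches the jam travels in a tube of vanishing width, so convergence of the density in $L^q$ says nothing about it. We use the holomorphic structure of the effective viscous flux and the vorticity to obtain pointwise estimates on all scales of a cell. We then trap the density between two explicit barriers in an upstream cone, with an error that is small even compared with the area of the hole. The tools behind this are Lions' effective viscous flux \cite{Lio98}, the renormalization of DiPerna and Lions \cite{DL89}, and $L^1$ comparison in the spirit of Kru\v zkov \cite{Kru70}.

\medskip
\paragraph{\bf Notation.}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\eps$ and of the cell, and $a_\pm=\max\{\pm a,0\}$. Densities and velocities are extended by zero to $\R^2$. The disc of radius $r$ around $x$ is $B_r(x)$, and $B_r=B_r(0)$. We identify $\R^2$ with $\C$, writing $z=y_1+\ii y_2=re^{\ii\theta}$ and $2\bar\del=\del_1+\ii\del_2$; a dot denotes the real scalar product. Moreover, $\curl\vu=\del_1u_2-\del_2u_1$ and $\nabla^\perp=(-\del_2,\del_1)$.

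\medskip
\paragraph{\bf Organization of the paper.}
Section~\ref{sec:model} contains the setting and the main results, and Section~\ref{sec:bds} the uniform bounds. In Section~\ref{sec:conv} we deduce the theorems from a drag law for a single hole. This law is the core of the paper and is proved in Section~\ref{sec:drag}. Weak solutions are constructed in Appendix~\ref{sec:app}.

\section{The setting, weak solutions, and the main results}\label{sec:model}

\subsection{The perforated domain and the equations}
Let $D\subset\R^2$ be a bounded Lipschitz domain. Let $Q=(-\frac12,\frac12)^2$, and let $Q_j=x_j+\eps Q$, $x_j\in\eps\mathbb Z^2$, be those cells whose closure lies in $D$. Each cell contains a compact hole $O_j$ with
\[
B_{c_0a_\eps}(x_j)\subset O_j\subset\overline{B_{a_\eps}(x_j)},
\]
where $c_0\in(0,1]$ is fixed. The shape may vary with $j$ and $\eps$. We assume that $D_\eps=D\setminus\bigcup_jO_j$ is a Lipschitz domain, and consider
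\begin{equation}\label{NSE}
\begin{cases}
\div(\rho_\eps\vu_\eps)=0&\text{in }D_\eps,\\
\div(\rho_\eps\vu_\eps\otimes\vu_\eps)+\Ma^{-2}\nabla p(\rho_\eps)=\div\ms(\nabla\vu_\eps)+\rho_\eps\vf&\text{in }D_\eps,\\
\vu_\eps=0&\text{on }\del D_\eps,\\
\int_{D_\eps}\rho_\eps\dd x=\rho_M|D_\eps|.
\end{cases}
\end{equation}
The force $\vf\in L^\infty(D)$ and the mean density $\rho_M\in(0,\ovr)$ are fixed, and $\Ma=\Ma_\eps\in(0,1]$ is the Mach number. The stress is $\ms(\nabla\vu)=\mu(\nabla\vu+\nabla^T\vu-\div\vu\,\mathbb I)+\mu_1\div\vu\,\mathbb I$ with $\mu>0$ and $\mu_1\ge0$. Thus
\[
\div\ms(\nabla\vu)=\nu\nabla\div\vu+\mu\nabla^\perp\curl\vu,\qquad\nu:=\mu+\mu_1.
\]
The pressure satisfies, for some $\beta>0$,
\begin{equation}\label{pressure}
\begin{gathered}
p\in C^1([0,\ovr)),\qquad p(0)=0,\qquad p'>0\text{ on }(0,\ovr),\\
\lim_{\rho\to\ovr}p(\rho)=\infty,\qquad\sup_{0\le\rho<\ovr}p(\rho)(\ovr-\rho)^\beta<\infty.
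\end{gathered}
\end{equation}
This includes the laws of \cite{CO26}, the excluded volume law $\rho/(\ovr-\rho)$, and the Carnahan--Starling law.

We set
\[
L=\log\frac{\eps}{a_\eps},\qquad\sigma^2=\eps^2L,\qquad\lambda=\frac1{\eps\Ma^2}.
\]
In Allaire's classification, $\sigma\to0$ is the regime of large holes and $\sigma\to\sigma_0\in(0,\infty)$ is the critical one. Throughout, $\eps$ is small, and we assume that as $\eps\to0$
\begin{equation}\label{A}
L\to\infty,\qquad\sigma\lesssim1,\qquad\frac{\lambda}{L^2}\to\infty,\qquad\Big(1-\frac{\log\lambda}{L}\Big)_+\to s_c\in[0,1].
\end{equation}
The last condition always holds along a subsequence.

\subsection{Weak solutions and main results}

\begin{defin}\label{def}
A \emph{weak solution} of \eqref{NSE} is a pair $(\rho_\eps,\vu_\eps)$ with $\vu_\eps\in W^{1,2}_0(D_\eps)$, $0\le\rho_\eps<\ovr$ a.e., $p(\rho_\eps)\in L^2(D_\eps)$, and the prescribed mass, which solves the continuity equation in $\mathcal D'(\R^2)$ and the momentum equation in $\mathcal D'(D_\eps)$.
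\end{defin}

Weak solutions exist for every $\eps$; see Appendix~\ref{sec:app}. To state the results, define
\begin{equation}\label{ks}
\frac1{k_0}=\frac1{4\pi\mu},\qquad\frac1{k_1}=\frac1{4\pi\mu}+\frac1{4\pi\nu},\qquad\frac1{k_2}=\frac1{4\pi\mu}+\frac1{8\pi\nu},\qquad\gamma=\frac{\mu+\nu}{2\mu},
\end{equation}
and
\begin{equation}\label{K}
k(\rho)=k_1+(k_2-k_1)\Big(\frac\rho\ovr\Big)^\gamma,\qquad\K(\rho)=\frac{1-s_c}{k_0}+\frac{s_c}{k(\rho)}.
\end{equation}

\begin{theorem}[Darcy's law at fixed Mach number]\label{thm1}
Let $\Ma=1$, $L\to\infty$, $\eps L^2\to0$, and $(1-|\log\eps|/L)_+\to s_c$. Let $(\rho_\eps,\vu_\eps)$ be any weak solutions of \eqref{NSE}. Then, along a subsequence,
\[
\rho_\eps\to\rho\ \text{ strongly in }L^q(D)\text{ for all }q<\infty,\qquad\sigma^{-2}\vu_\eps\to\vU\ \text{ strongly in }L^2(D).
\]
The limit satisfies $0\le\rho<\ovr$ a.e., $\int_D\rho\dd x=\rho_M|D|$, $p(\rho)\in W^{1,2}(D)$, and
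\begin{equation}\label{darcy}
\vU=\K(\rho)\big(\rho\vf-\nabla p(\rho)\big)\ \text{ a.e. in }D,\qquad\int_D\rho\vU\cdot\nabla\psi\dd x=0\ \text{ for all }\psi\in W^{1,2}(D).
\end{equation}
\end{theorem}

The theorem applies to $a_\eps=\eps^\alpha$ for every $\alpha>1$, with $s_c=(\alpha-2)_+/(\alpha-1)$. For $\alpha>2$ and $\mu_1=0$ it gives \eqref{example}. It also applies to $a_\eps=\exp(-\eps^{-\alpha})$ for $0<\alpha<1/2$, with $s_c=1$.

\begin{theorem}[Brinkman's law]\label{thm2}
Let $\sigma\to\sigma_0\in(0,\infty)$, $\Ma^2=o(\eps^3)$, and $(1-|\log\Ma^2|/L)_+\to s_c$. Let $(\rho_\eps,\vu_\eps)$ be any weak solutions of \eqref{NSE}. Then $\rho_\eps\to\rho_M$ in $L^q(D)$ for all $q<\infty$ and, along a subsequence, $\vu_\eps\weak\vu$ in $W^{1,2}_0(D)$, where $\vu$ is a weak solution of
\[
\div\vu=0,\qquad\rho_M\vu\cdot\nabla\vu-\mu\Delta\vu+\frac{\vu}{\sigma_0^2\,\K(\rho_M)}+\nabla\Pi=\rho_M\vf\quad\text{in }D.
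\]
\end{theorem}

For example, take $a_\eps=\exp(-\eps^{-2})$, the borderline size for the planar result of \cite{CO26}, and $\Ma=\eps^\kappa$ with $\kappa>3/2$. Then the friction coefficient is $k(\rho_M)$. Although the limit fluid is incompressible, its friction depends on $\rho_M/\ovr$ and on $\mu_1$.

\begin{rem}
We have $k_1<k_2<k_0$. Hence, whenever $s_c>0$, the function $\K$ is strictly decreasing and exceeds the Stokes value $1/k_0$, even in the limit $\rho\to\ovr$. The flow in Theorem~\ref{thm1} is nontrivial if, for instance, $\vf$ is smooth and $\curl\vf$ has no zeros. Indeed, $\vU=0$ would make $p(\rho)$ locally Lipschitz and $\vf$ a gradient on the nonempty open set $\{\rho>0\}$.
\end{rem}

\begin{rem}
The condition $\lambda/L^2\to\infty$ lets the density relax to its ambient value before the fluid reaches the next hole. We do not treat fixed Mach number with $L\gtrsim\eps^{-1/2}$, which includes the critical size, nor the time-dependent or three-dimensional problems.
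\end{rem}

\section{Uniform bounds}\label{sec:bds}

Assumption \eqref{A} holds in both theorems. We drop the index $\eps$ from $(\rho_\eps,\vu_\eps)$ where no confusion can arise.

\subsection{Bounds from the energy identity}
We use the following result of \cite{DL89}. If $w\in L^\infty_{loc}$, $\vu\in W^{1,2}_{loc}$, and $\div(w\vu)=h\in L^1_{loc}$ in an open set, then for every $b\in C^1(\R)$
\begin{equation}\label{DL}
\div(b(w)\vu)+\big(wb'(w)-b(w)\big)\div\vu=b'(w)h.
\end{equation}

\begin{lemma}\label{lem:ren}
\textup{(i)} Let $T$ be continuous and nondecreasing on $[0,\ovr)$, with $T(\rho_*)=0$ for some $\rho_*\in(0,\ovr)$ and $T(\rho)\in L^2_{loc}(\R^2)$. Then there is a function $b$ with
\[
\div(b\vu)+T(\rho)\div\vu=0\ \text{ in }\mathcal D'(\R^2),\qquad|b|\le|T(\rho)|\,\frac{|\rho-\rho_*|}{\rho_*}.
\]
\textup{(ii)} If $R$ is Lipschitz and positive in an open set, then in this set
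\[
\div\big((\rho-R)_\pm\vu\big)=\mp\one_{\{\pm(\rho-R)>0\}}\,R\,(\div\vu+\vu\cdot\nabla\log R).
\]
\end{lemma}

\begin{proof}
For (i), take $b=\rho\int_{\rho_*}^\rho T(t)t^{-2}\dd t$, with the value $-T(0)$ at $\rho=0$. The bound follows from monotonicity. If $T$ is constant near $0$ and near $\ovr$, the equation is \eqref{DL}. In general, freeze $T$ outside $[1/n,\ovr-1/n]$ and use dominated convergence. For (ii), apply \eqref{DL} to $w=\pm(\rho-R)$ and $b(w)=\int_0^w\min\{nt_+,1\}\dd t$, and let $n\to\infty$.
\end{proof}

In the cell $Q_j$ we use the variables $y=(x-x_j)/\eps\in Q$ and $\vv=\eps^{-2}\vu$. The hole then lies between the discs of radii $c_0r_0$ and $r_0:=e^{-L}$, and Lemma~\ref{lem:ren} holds for $(\rho,\vv)$. Put
\[
\vU_j=\frac1L\int_Q\vv\dd y,\qquad e_j=\frac1L\int_Q|\nabla\vv|^2\dd y,\qquad E_j=\frac1L\int_Q\mu(\curl\vv)^2+\nu(\div\vv)^2\dd y.
\]
A superscript $\eps$ denotes the associated step function. For instance, $\vU^\eps=\vU_j$ in $Q_j$, and $\vU^\eps=0$ in the boundary layer $\Sigma_\eps=D\setminus\bigcup_jQ_j$.

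Let $\bar\vv(r)$ be the mean of $\vv$ over $\del B_r$, for $r\le1/2$. Since $r\del_r\vv-\ii\del_\theta\vv=z(\div\vv+\ii\curl\vv)$,
\begin{equation}\label{circle}
r\bar\vv'(r)=\frac1{2\pi}\int_0^{2\pi}r\del_r\vv\dd\theta=\frac1{2\pi}\int_0^{2\pi}z\,(\div\vv+\ii\curl\vv)\dd\theta.
\end{equation}

\begin{lemma}\label{lem:energy}
In each cell,
\begin{equation}\label{cellbd}
|\bar\vv(r)|+\|\vv\|_{L^6(Q)}\lesssim L\sqrt{e_j},\qquad|\vU_j|^2\lesssim E_j+e_j/L.
\end{equation}
Moreover,
\begin{gather}
\int_DE^\eps\dd x\le\sigma^{-2}\int_D\rho\vf\cdot\vu\dd x,\label{energy}\\
\sigma^{-1}\|\nabla\vu\|_{L^2(D)}+\|e^\eps\|_{L^1(D)}+\|\vU^\eps\|_{L^2(D)}\lesssim1,\qquad\|\sigma^{-2}\vu-\vU^\eps\|_{L^2(D)}\lesssim L^{-1/2}.\label{globalbd}
\end{gather}
\end{lemma}

\begin{proof}
Integrate \eqref{circle} from $c_0r_0$, where $\bar\vv=0$. The Cauchy--Schwarz inequality gives $|\bar\vv(r)|\lesssim L\sqrt{E_j}\lesssim L\sqrt{e_j}$. Since $\|\vv-\bar\vv(1/2)\|_{L^6(Q)}\lesssim\sqrt{Le_j}$, we obtain \eqref{cellbd}. Hardy's inequality in $D$ gives $\|\vu\|_{L^2(\Sigma_\eps)}\lesssim\eps\|\nabla\vu\|_{L^2(D)}$. Summing over the cells, we find $\|\vu\|_{L^2(D)}\lesssim\sigma\|\nabla\vu\|_{L^2(D)}$.

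All stresses lie in $L^2$, so we may test the momentum equation with $\vu$. The convective term vanishes by the continuity equation. The pressure term vanishes by Lemma~\ref{lem:ren}(i) with $T=p-p(\rho_M)$. Hence
\[
\int_D\mu(\curl\vu)^2+\nu(\div\vu)^2\dd x=\int_D\rho\vf\cdot\vu\dd x\lesssim\sigma\|\nabla\vu\|_{L^2(D)}.
\]
This yields \eqref{energy} and $\|\nabla\vu\|_{L^2(D)}\lesssim\sigma$. The other bounds follow by scaling and Poincar\'e's inequality in each cell.
\end{proof}

\subsection{Expansion of the effective viscous flux}
In a cell, set
\[
W=\nu\div\vv-\lambda p(\rho)+\ii\mu\curl\vv,\qquad h=(\eps^3\rho\,\vv\cdot\nabla\vv-\rho\vf)\one_{Q\setminus B_{r_0}}.
\]
The momentum equation reads $2\bar\del W=h$ in $Q\setminus\overline{B_{r_0}}$. Therefore
\[
H=W-W_0,\qquad W_0(z):=\frac1{2\pi}\int_Q\frac{h(\zeta)}{z-\zeta}\dd\zeta_1\mathrm d\zeta_2,
\]
is holomorphic there. Let $H=\sum_{n\in\mathbb Z}\ell_nz^n$ be its Laurent series in $r_0<|z|<1/2$. We define the \emph{ambient pressure} and the \emph{drag} of the cell by
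\[
p_j=-\lambda^{-1}\Re\ell_0,\qquad d_j=2\pi\ell_{-1}\in\C=\R^2.
\]
By \eqref{cellbd} and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{W0}
\|W_0\|_{L^6(Q)}\lesssim\|h\|_{L^{3/2}(Q)}\lesssim1+\eps^3L^{3/2}e_j.
\end{equation}
We shall also use Ne\v cas' inequality \cite[Chapter~IV]{BF13}: on a bounded Lipschitz domain, the $L^2$ distance of a function from its mean is at most a constant times the $W^{-1,2}$ norm of its gradient.

\begin{lemma}\label{lem:exp}
We have $|d_j|\lesssim1+\sqrt{e_j}$, and
\begin{equation}\label{expansion}
\Big|H+\lambda p_j-\frac{d_j}{2\pi z}\Big|\lesssim\sqrt L\,(1+\sqrt{e_j})\Big(1+\frac{r_0}{r^2}\Big)\qquad\text{for }4r_0\le r\le\tfrac14.
\end{equation}
For each fixed $\delta\in(0,1/8]$ and small $\eps$,
\begin{equation}\label{posc}
\lambda\|p(\rho)-p_j\|_{L^2(Q\setminus B_\delta)}\le C_\delta\sqrt L\,(1+\sqrt{e_j}).
\end{equation}
Finally, if $\phi\in W_0^{1,2}(D;\R^2)$ is constant near each disc $\overline{B_{a_\eps}(x_j)}$, then
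\begin{multline}\label{weakform}
\int_D\big(\Ma^{-2}p(\rho)-\nu\div\vu\big)\div\phi-\mu\curl\vu\curl\phi\dd x\\
=\int_{D\setminus\bigcup_jB_{a_\eps}(x_j)}(\rho\vu\cdot\nabla\vu-\rho\vf)\cdot\phi\dd x+\eps^2\sum_jd_j\cdot\phi(x_j).
\end{multline}
\end{lemma}

\begin{proof}
Since $\eps^2e_j\lesssim1$ and $\eps^2L\lesssim1$, the right-hand side of \eqref{W0} is $\lesssim1+\sqrt{Le_j}$. As $\Im H=\mu\curl\vv-\Im W_0$,
\[
N:=\|\Im H\|_{L^2(Q\setminus B_{r_0})}\lesssim\sqrt L\,(1+\sqrt{e_j}).
\]
Interior estimates for the harmonic function $\Im H$ give $|H'|\lesssim Nt^{-2}$ on the circles of radii $t=2r_0$ and $t=2/5$. By Cauchy's formula, $|n\ell_n|\lesssim Nt^{-1-n}$. Using $t=2/5$ for $n\ge1$ and $t=2r_0$ for $n\le-2$, we obtain
\[
|H-\ell_0-\ell_{-1}z^{-1}|\lesssim N(r+r_0r^{-2})\qquad\text{for }4r_0\le r\le\tfrac14.
\]
The $L^2$ norm of the right-hand side over this annulus is $\lesssim N$. Hence the same is true for $\Im(\ell_0+\ell_{-1}z^{-1})$. Its two terms are orthogonal on circles, so $|\Im\ell_0|^2+L|\ell_{-1}|^2\lesssim N^2$. This proves the bound for $d_j$ and \eqref{expansion}.

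By the Cauchy--Riemann equations and Ne\v cas' inequality, $\Re H$ is within $C_\delta N$ of a constant in $L^2(Q\setminus B_\delta)$. By \eqref{expansion} on $1/8<r<1/4$, this constant may be replaced by $-\lambda p_j$, at the cost of $C_\delta\sqrt L(1+\sqrt{e_j})$. Since $\lambda p(\rho)=\nu\div\vv-\Re W_0-\Re H$, we get \eqref{posc}.

Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ near $\overline{B_{r_0}}$. Then $-2\int W_0\bar\del\chi=\int h\chi$, and $-2\int H\bar\del\chi=d_j$ by the residue theorem. After scaling, this is \eqref{weakform} for a constant vector times $\chi((x-x_j)/\eps)$. Subtracting such functions from a general $\phi$ leaves a test function in $W^{1,2}_0(D_\eps)$ that vanishes near the discs. For that function, \eqref{weakform} is the momentum equation.
\end{proof}

\section{Convergence}\label{sec:conv}

Both theorems rest on the following drag law, which is proved in Section~\ref{sec:drag}.

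\begin{prop}\label{prop:drag}
Assume \eqref{A}. Along a sequence $\eps\to0$, choose cells $j=j(\eps)$ such that $e_j$ is bounded and $p_j\to p(\rho_0)$ for some $\rho_0\in(0,\ovr)$. Then
\[
\vU_j-\K(\rho_0)d_j\to0,\qquad\liminf_{\eps\to0}\Big(E_j-\frac{|\vU_j|^2}{\K(\rho_0)}\Big)\ge0.
\]
\end{prop}

\subsection{Limiting functions}
This subsection applies to both theorems. Let $p^\eps=p_j$ in $Q_j$ and, as an exception to our convention, $p^\eps=p(\rho_\eps)$ in $\Sigma_\eps$. By Lemmas~\ref{lem:energy} and \ref{lem:exp}, $d^\eps$ is bounded in $L^2(D)$, and
\begin{equation}\label{pclose}
\|p(\rho_\eps)-p^\eps\|_{L^2(D\setminus\bigcup_jB_{\delta\eps}(x_j))}\le C_\delta\Ma^2\sigma\to0.
\end{equation}
Since $\delta$ is arbitrary, $p(\rho_\eps)-p^\eps\to0$ in measure on $D$.

Given $\phi\in W^{1,2}_0(D;\R^2)$, let $\phi_j$ be its mean over $Q_j$ and put $\phi^\eps=\phi-\sum_j\chi_j(\phi-\phi_j)$. Here $\chi_j\in C_c^\infty(B_{\eps/4}(x_j))$ is a standard cut-off with $\chi_j=1$ in $B_{\eps/8}(x_j)$. By Poincar\'e's inequality,
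\[
\|\nabla\phi^\eps\|_{L^2}+\eps^{-1}\|\phi^\eps-\phi\|_{L^2}\lesssim\|\nabla\phi\|_{L^2}.
\]
Insert $\phi^\eps$ into \eqref{weakform}. As $\div\phi^\eps=0$ in $B_{\eps/8}(x_j)$, we can replace $p(\rho_\eps)$ by $p^\eps$ using \eqref{pclose}. Moreover, $\int p^\eps\div\phi^\eps=\int p^\eps\div\phi$, because $\phi^\eps-\phi$ has compact support in each cell. The viscous and convective terms are $O(\sigma)\|\nabla\phi\|_{L^2}$, and the discs $B_{a_\eps}(x_j)$ have total area $O(e^{-2L})$. We obtain
\begin{equation}\label{gradp}
\|\Ma^{-2}\nabla p^\eps-\rho_\eps\vf+d^\eps\|_{W^{-1,2}(D)}\lesssim\sigma+e^{-L}.
\end{equation}

In both theorems, \eqref{gradp} shows that $\nabla p^\eps$ is precompact in $W^{-1,2}(D)$. By Ne\v cas' inequality, $p^\eps$ minus its mean is precompact in $L^2(D)$. The means are bounded. Indeed, by the mass constraint the set $\{\rho_\eps\le(\rho_M+\ovr)/2\}\cap D$ has measure bounded from below, and $p(\rho_\eps)$ is bounded on it. Thus, along a subsequence, $p^\eps$ converges in $L^2(D)$ and $p(\rho_\eps)$ converges in measure to the same limit. We write this limit as $p(\rho)$ with $0\le\rho<\ovr$. Then
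\[
p^\eps\to p(\rho)\text{ in }L^2(D),\qquad\rho_\eps\to\rho\text{ in }L^q(D)\text{ for }q<\infty,\qquad\vU^\eps\weak\vU,\quad d^\eps\weak\mathbf d\text{ in }L^2(D),
\]
after a further extraction. By \eqref{globalbd}, also $\sigma^{-2}\vu_\eps\weak\vU$, so that $\div(\rho\vU)=0$ in $\mathcal D'(\R^2)$. The mass constraint passes to the limit.

Put $\K_j=\K(p^{-1}(p_j))$ when $p_j>0$. For fixed $n$, Proposition~\ref{prop:drag} implies that
\[
\max\Big\{|\vU_j-\K_jd_j|+\big(|\vU_j|^2/\K_j-E_j\big)_+\ :\ e_j\le n,\ \tfrac1n\le p_j\le n\Big\}\to0.
\]
Otherwise, we could select maximizing cells along a subsequence on which $p_j$ converges, and get a contradiction. The convergence persists if $n=n_\eps\to\infty$ slowly enough. Let $G_\eps$ be the part of $\{\rho>0\}$ covered by the cells with $e_j\le n_\eps$ and $1/n_\eps\le p_j\le n_\eps$. By \eqref{globalbd} and the convergence of $p^\eps$,
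\[
|\{\rho>0\}\setminus G_\eps|\to0,\qquad\one_{G_\eps}\K^\eps\to\one_{\{\rho>0\}}\K(\rho)\ \text{ in measure}.
\]
Since $\K$ is bounded above and away from zero, we conclude that
\begin{equation}\label{limitlaw}
\vU=\K(\rho)\mathbf d\qquad\text{a.e. in }\{\rho>0\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm1}}
Here $\sigma\to0$, so \eqref{gradp} gives $\nabla p(\rho)=\rho\vf-\mathbf d\in L^2(D)$. With \eqref{limitlaw}, this proves \eqref{darcy} except on the vacuum set. It remains to treat this set and to show strong convergence.

Test $\div(\rho\vU)=0$ with $\int_\delta^{\max\{p(\rho),\delta\}}\mathrm dt/p^{-1}(t)\in W^{1,2}(D)$ and let $\delta\to0$. This gives $\int_{\{\rho>0\}}\vU\cdot\nabla p(\rho)\dd x=0$. Hence, by \eqref{energy} and \eqref{limitlaw},
\[
\limsup_{\eps\to0}\int_DE^\eps\dd x\le\int_D\rho\vf\cdot\vU\dd x=\|X\|_{L^2(D)}^2,\qquad X:=\one_{\{\rho>0\}}\frac{\vU}{\sqrt{\K(\rho)}}.
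\]
The functions $X_\eps=\one_{G_\eps}\vU^\eps/\sqrt{\K^\eps}$ converge weakly to $X$. By the choice of $G_\eps$, and by \eqref{cellbd} on its complement, there is $c>0$ with
\[
\|X_\eps\|_{L^2(D)}^2+c\|\vU^\eps\|^2_{L^2(D\setminus G_\eps)}\le\int_DE^\eps\dd x+o(1).
\]
Therefore $X_\eps\to X$ strongly and $\|\vU^\eps\|_{L^2(D\setminus G_\eps)}\to0$. It follows that $\vU^\eps\to\vU$ strongly, and that $\vU=0$ on $\{\rho=0\}$. On this set, $\rho\vf-\nabla p(\rho)=0$ a.e.\ as well. In view of \eqref{globalbd}, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm2}}
Now \eqref{gradp} gives $\nabla p(\rho)=0$, so $\rho=\rho_M$. Along a subsequence, $\vu_\eps\weak\vu=\sigma_0^2\vU$ in $W^{1,2}_0(D)$. Thus $\div\vu=0$, and $\mathbf d=\vu/(\sigma_0^2\K(\rho_M))$ by \eqref{limitlaw}.

Let $\phi\in C_c^\infty(D;\R^2)$ be solenoidal, and write $\phi=\nabla^\perp\psi$ with $\psi$ smooth on $\R^2$. Let $\psi_j$ be the affine Taylor polynomial of $\psi$ at $x_j$. Let $\chi_j$ now be a standard cut-off that equals $1$ in $B_{\eps/L}(x_j)$ and vanishes outside $B_{2\eps/L}(x_j)$. The field
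\[
\phi^\eps=\nabla^\perp\Big(\psi-\sum_j\chi_j(\psi-\psi_j)\Big)
\]
is solenoidal and equals $\phi(x_j)$ near $\overline{B_{a_\eps}(x_j)}$. The gradient of $\phi^\eps-\phi$ is bounded and supported on a set of area $O(L^{-2})$, so $\phi^\eps\to\phi$ in $W^{1,2}_0(D)$. Insert $\phi^\eps$ into \eqref{weakform}. The pressure drops out. Since $\rho_\eps\vu_\eps\to\rho_M\vu$ in $L^4(D)$, the limit is
\[
\int_D\mu\curl\vu\curl\phi+(\rho_M\vu\cdot\nabla\vu+\mathbf d-\rho_M\vf)\cdot\phi\dd x=0,
\]
which is the weak form of the Brinkman system.\qed

\section{Identification of the drag}\label{sec:drag}

We now prove Proposition~\ref{prop:drag}. It suffices to show that every subsequence has a further subsequence along which the assertions hold. We work in cell variables, and constants may depend on $\rho_0$ and on the bound for $e_j$. Set
\[
\rho^0_\eps=p^{-1}(p_j)\to\rho_0,\qquad\Pi=\lambda\big(p(\rho)-p_j\big),\qquad\widetilde W=W+\lambda p_j,
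\]
so that
\begin{equation}\label{divv}
\nu\div\vv=\Re\widetilde W+\Pi,\qquad\mu\curl\vv=\Im\widetilde W.
\end{equation}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:point}
For $Lr_0\le r=|z|\le1/8$,
\[
|\vv(z)|\lesssim L,\qquad|\vv(z)-\bar\vv(r)|\lesssim L^{3/4},\qquad\Big|r\widetilde W(z)-\frac{d_je^{-\ii\theta}}{2\pi}\Big|\lesssim L^{-1/2}+r\sqrt L.
\]
\end{lemma}

\begin{proof}
Write $[g]_{q,n}$ for the $L^q$ norm of $g$ on $B_{r/n}(z)$ with respect to the normalized measure. As $\eps^3L^{3/2}\lesssim1$, all terms in \eqref{W0} are bounded. By \eqref{expansion}, \eqref{cellbd}, and the Poincar\'e--Sobolev inequality on an annulus,
\[
[\widetilde W]_{6,2}\lesssim\sqrt L/r,\qquad[\vv]_{6,2}\lesssim L,\qquad[\nabla\vv]_{2,2}\lesssim\sqrt L/r.
\]
Let $\zeta$ be a standard cut-off of $B_{r/3}(z)$ in $B_{r/2}(z)$, and let $\Pi_m=\min\{\Pi,m\}$ for $m>0$. Apply Lemma~\ref{lem:ren}(i) with $T=\Pi_m^5$ and $\rho_*=\rho_\eps^0$, and test with $\zeta^6$. By \eqref{divv},
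\[
\int\Pi_m^6\zeta^6\le\int\Pi_m^5\big(\nu\div\vv-\Re\widetilde W\big)\zeta^6\lesssim\int|\Pi_m\zeta|^5\big(|\vv||\nabla\zeta|+|\widetilde W|\zeta\big).
\]
H\"older's inequality and $m\to\infty$ give $[\Pi]_{6,3}\lesssim L/r$. By \eqref{divv}, the same bound holds for $\div\vv$ and $\curl\vv$. The local Calder\'on--Zygmund estimate then gives $[\nabla\vv]_{6,4}\lesssim L/r$. Interpolating with the $L^2$ bound,
\[
[\nabla\vv]_{3,4}\lesssim L^{3/4}/r.
\]
By Morrey's inequality, the oscillation of $\vv$ on $B_{r/4}(z)$ is $\lesssim L^{3/4}$. Covering the circle $\del B_r$ by finitely many such discs proves the first two estimates.

Next, split the integral defining $W_0(z)$ into $B_{r/4}(z)$ and its complement. H\"older's inequality yields
\[
|W_0(z)|\lesssim r[h]_{3,4}+r^{-1/3}\|h\|_{L^{3/2}(Q)}\lesssim r+\eps^3L^{7/4}+r^{-1/3}\lesssim\sqrt L+r^{-1/3}.
\]
The last estimate of the lemma now follows from \eqref{expansion}, since $r^{2/3}\le L^{-1}+r\sqrt L$ and $r_0/r\le1/L$.
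\end{proof}

\subsection{The limit in logarithmic variables}
We use the coordinates $(s,\theta)\in Z:=(0,1)\times\R/2\pi\mathbb Z$, where
\[
r=e^{L(s-1)},\qquad\mathrm dy=Lr^2\dd s\dd\theta.
\]
By \eqref{A}, for every $\eta>0$ and small $\eps$,
\begin{equation}\label{threshold}
\lambda r\ge e^{\eta L/2}\ \text{ if }s\ge s_c+\eta,\qquad\lambda r\le e^{-\eta L/2}\ \text{ if }0<s\le s_c-\eta.
\end{equation}
After extracting a subsequence and rotating the coordinates, we may assume that $d_j\to d\in[0,\infty)$. The \emph{upstream half} is then $\{\cos\theta<0\}$. Define
\[
V_\eps(s)=L^{-1}\bar\vv\big(\min\{r,\tfrac12\}\big),\qquad g_\eps=\nu r\div\vv,\qquad q_\eps=r\Pi,\qquad F(\theta)=\frac{d\cos\theta}{2\pi}.
\]
Since $e_j$ is bounded, $V_\eps$ is bounded in $W^{1,2}(0,1)$, and $g_\eps$ is bounded in $L^2_{loc}(Z)$. Integrating \eqref{circle} over $(c_0r_0,r_0)$ gives $V_\eps(0)=O(L^{-1/2})$, and Poincar\'e's inequality gives $V_\eps(1)-\vU_j=O(L^{-1/2})$. By Lemma~\ref{lem:point} and \eqref{divv},
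\[
g_\eps-q_\eps\to F,\qquad\mu r\curl\vv\to-\frac{d\sin\theta}{2\pi}\qquad\text{locally uniformly in }Z.
\]
We may thus assume that $V_\eps\to V$ uniformly, and that $g_\eps\weak g$ and $q_\eps\weak q$ in $L^2_{loc}(Z)$. Passing to the limit in \eqref{circle}, we obtain
\begin{equation}\label{ODE}
g=F+q,\qquad V'(s)=\frac d{4\pi\mu}+\frac1{2\pi\nu}\int_0^{2\pi}g\,e^{\ii\theta}\dd\theta,\qquad V(0)=0,\qquad\vU_j\to V(1).
\end{equation}
It remains to identify $g$.

We shall use the following criterion twice. Let $c_\eps\ge\rho_0/2$ be constants and $\psi\in C_c^\infty(Z)$. We have $c_\eps\div\vv=\div((c_\eps-\rho)\vv)$ and $|\nabla(\psi/r)|\lesssim r^{-2}$. Therefore
\begin{equation}\label{criterion}
\Big|\int_Zg_\eps\psi\dd s\dd\theta\Big|=\frac{\nu}{Lc_\eps}\Big|\int(c_\eps-\rho)\vv\cdot\nabla\frac\psi r\dd y\Big|\lesssim L\int_{\supp\psi}|\rho-c_\eps|\dd s\dd\theta.
\end{equation}

\begin{lemma}\label{lem:compl}
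For a.e.\ $s>s_c$ we have $g(s,\cdot)=0$. For a.e.\ $s<s_c$,
\begin{equation}\label{compl}
q(s,\cdot)\ge0,\qquad\int_0^{2\pi}qg\dd\theta\le0.
\end{equation}
\end{lemma}

\begin{proof}
Since $p$ is increasing and $p'(\rho_0)>0$, we have $|\rho-\rho_\eps^0|\lesssim|p(\rho)-p_j|=|q_\eps|/(\lambda r)$. The first claim follows from \eqref{threshold} and \eqref{criterion} with $c_\eps=\rho_\eps^0$.

For $s<s_c$ we have $q_\eps\ge-\lambda rp_j\to0$, so $q\ge0$. Let $0\le\xi\in C_c^\infty(0,s_c)$, fix $\rho_*\in(0,\ovr)$, and put $T=\lambda(p(\rho)-p(\rho_*))_+$. By \eqref{threshold}, $rT-q_\eps\to0$ uniformly on the support of $\xi(s)$. Test the equation in Lemma~\ref{lem:ren}(i) with $\xi(s)$. Since $|\vv\cdot\nabla\xi(s)|\lesssim1/r$,
\[
\Big|\int_ZrT\,g_\eps\,\xi\dd s\dd\theta\Big|=\frac\nu L\Big|\int b\,\vv\cdot\nabla\xi(s)\dd y\Big|\lesssim\frac{\ovr-\rho_*}{\rho_*}\int_{\{s\in\supp\xi\}}rT\dd s\dd\theta,
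\]
with a constant independent of $\rho_*$. Letting $\eps\to0$ and then $\rho_*\to\ovr$, we get $\int q_\eps g_\eps\xi\to0$. Now $q_\eps g_\eps=q_\eps^2+q_\eps(F+o(1))$, so weak lower semicontinuity gives $\int qg\xi\le0$.
\end{proof}

For a.e.\ $s<s_c$, \eqref{compl} and $g=F+q$ imply
\[
\int_0^{2\pi}g^2\dd\theta\le\int_0^{2\pi}gF\dd\theta.
\]
Thus $\|g(s,\cdot)\|_{L^2}\lesssim d$ and $\int gF\dd\theta\ge0$. If $d=0$ or $s_c=0$, then $g=0$ in $Z$. In this case $V(1)=d/k_0=\K(\rho_0)d$, and the first assertion of Proposition~\ref{prop:drag} is proved.

Assume from now on that $d>0$ and $s_c>0$. By \eqref{ODE} and the bounds just obtained, $V$ is Lipschitz and
\begin{equation}\label{cone}
\Re V(s)\ge\frac{d\,s}{k_0},\qquad|V(s)|\lesssim d\,s.
\end{equation}
Define
\[
w(s)=\frac d{2\pi\nu V(s)},\qquad\Lambda(s)=\int_s^{s_c}\Re w(t)\dd t.
\]
The function $w$ is locally Lipschitz on $(0,1]$, and $\Re w\gtrsim1/s$. Hence $\Lambda$ decreases strictly from $\infty$ to $0$ on $(0,s_c]$, and there is a unique $s_*\in(0,s_c)$ with
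\begin{equation}\label{sstar}
\rho_0e^{\Lambda(s_*)}=\ovr.
\end{equation}

\subsection{Barriers for the density}
The next lemma says that the incoming fluid is compressed like $\rho_0e^{\Lambda(s)}$ until it jams at $s=s_*$.

\begin{lemma}\label{lem:jam}
In the upstream half, $g=0$ a.e.\ for $0<s<s_*$, and $q=0$ a.e.\ for $s_*<s<s_c$.
\end{lemma}

\begin{proof}
\textbf{Step 1: An upstream cone.} Fix $\delta\in(0,s_*)$. By Lemma~\ref{lem:point}, $\vv=L(V(s)+o(1))$ uniformly for $s\ge\delta$ and $r\le1/8$. By \eqref{cone}, for all sufficiently large $A$ and small $\eps$ we have there
\begin{equation}\label{direction}
L\lesssim v_1\lesssim L,\qquad|v_2|\le Av_1.
\end{equation}
Fix such an $A$, put $t_0=1/(8(1+A))$, and let
\[
\mathcal C=\{y:\ e^{L(\delta-1)}<-y_1<t_0,\ |y_2|<-Ay_1\}.
\]
Fix also a small $\eta>0$. Below, constants may depend on $\delta$, $A$, and $\eta$, and $c>0$ may change from line to line. In $\mathcal C$ we have $s>\delta$, $r<1/8$, $\theta\in(\pi/2,3\pi/2)$, and $F\le-c$.

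For a Lipschitz function $\tau:[\delta,1]\to[0,2]$, define in $\mathcal C$
\[
\Theta_\tau=\int_s^1\tau\Re w\dd t+\frac{\theta-\pi}L\,\tau(s)\Im w(s).
\]
The second term is needed because we do not yet know that $V$ is parallel to the drag. Since $\vv\cdot\nabla s=L^{-1}\Re(\vv/z)$ and $\vv\cdot\nabla\theta=\Im(\vv/z)$,
\[
r\,\vv\cdot\nabla\Theta_\tau=-\tau\Re\Big(w\,\frac\vv L\,e^{-\ii\theta}\Big)+O(L^{-1})=-\frac{\tau F}\nu+o(1).
\]
Together with \eqref{divv} and Lemma~\ref{lem:point}, this gives, uniformly a.e.\ in $\mathcal C$,
\begin{equation}\label{key}
\nu r(\div\vv+\vv\cdot\nabla\Theta_\tau)=(1-\tau)F+q_\eps+o(1)+O(r\sqrt L).
\end{equation}
Note that $r\sqrt L=o(\lambda r)$ by \eqref{A}.

\smallskip
\textbf{Step 2: The barriers.} Choose Lipschitz functions $\tau_\pm$ with $0\le\tau_\pm\le1\pm\eta$ and
\begin{align*}
\tau_+&=1+\eta\ \text{ for }s\le s_c+\eta,&\tau_+&=0\ \text{ for }s\ge s_c+2\eta,\\
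\tau_-&=1-\eta\ \text{ for }s\le s_c-2\eta,&\tau_-&=0\ \text{ for }s\ge s_c-\eta.
\end{align*}
Set
\[
R_+=\rho_0\exp(\eta+\Theta_{\tau_+}),\qquad R_-=\min\big\{\rho_0\exp(-\eta+\Theta_{\tau_-}),\ \ovr-L^{-2}\big\}.
\]
Both functions are at least $\rho_0/2$ for small $\eta$ and $\eps$. We claim that
\begin{equation}\label{strict}
\pm(\div\vv+\vv\cdot\nabla\log R_\pm)\ge c\lambda\qquad\text{a.e. in }\mathcal C\cap\{\pm(\rho-R_\pm)>0\}.
\end{equation}

Suppose that $\rho>R_+$. Then $\rho\ge\rho_0e^{\eta/2}$, so $q_\eps\ge c\lambda r$. If $s\le s_c+\eta$, the term $(1-\tau_+)F=-\eta F\ge c$ absorbs the $o(1)$ in \eqref{key}. If $s>s_c+\eta$, then $\lambda r\to\infty$ by \eqref{threshold}, and $q_\eps$ dominates all other terms. In both cases, \eqref{key} is at least $c\lambda r$.

Suppose that $\rho<R_-$. Almost everywhere, $\nabla\log R_-$ equals $\nabla\Theta_{\tau_-}$ or $0$. Using \eqref{key} with $\tau=\tau_-$ or $\tau=0$, we find
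\[
\nu r(\div\vv+\vv\cdot\nabla\log R_-)\le\tfrac12\eta F+q_\eps+O(r\sqrt L).
\]
If $s\ge s_c-\eta$, then $\Theta_{\tau_-}=0$, so $\rho<\rho_0e^{-\eta}$ and $q_\eps\le-c\lambda r$. If $s<s_c-\eta$, then $\lambda r\to0$, and by \eqref{pressure} and \eqref{threshold},
\[
q_\eps\le\lambda r\,p(\ovr-L^{-2})\lesssim L^{2\beta}e^{-\eta L/2}\to0.
\]
In both cases, the right-hand side is at most $-c\lambda r$. This proves \eqref{strict}.

\smallskip
\textbf{Step 3: Comparison.} Put $m_\pm=(\rho-R_\pm)_\pm\in[0,\ovr]$. By Lemma~\ref{lem:ren}(ii), \eqref{strict}, and \eqref{direction},
\begin{equation}\label{decay}
\div(m_\pm\vv)\le-c\,\frac\lambda L\,m_\pm v_1\qquad\text{in }\mathcal C.
\end{equation}
The cut-off $\chi_n=\min\{1,n(-Ay_1-|y_2|)_+\}$ vanishes on the lateral boundary of $\mathcal C$, and $\vv\cdot\nabla\chi_n\le0$ by \eqref{direction}. Test \eqref{decay} with $\chi_n$ times a nonnegative test function of $y_1$, and let $n\to\infty$. We find that the fluxes
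\[
\Phi_\pm(y_1)=\int_{|y_2|<-Ay_1}m_\pm v_1\dd y_2
\]
satisfy $\Phi_\pm'\le-c(\lambda/L)\Phi_\pm$ in the sense of distributions. Since $\Phi_\pm\lesssim L$ and $\lambda/L^2\to\infty$, for small $\eps$
\[
\Phi_\pm(y_1)\lesssim L\exp\Big(-\frac{c\,t_0\lambda}{2L}\Big)\le e^{-3L}\qquad\text{for a.e. }y_1\in\big(-t_0/2,\,-e^{L(\delta-1)}\big).
\]
No information on the density at the entrance of the cone was needed.

Let $S$ be a compact subset of $(0,s_c)\times(\pi/2,3\pi/2)$. If $\delta$ is small and $A$ is large, then $S$ corresponds to a subset of $\mathcal C\cap\{y_1>-t_0/2\}$ for all small $\eps$. As $\mathrm ds\dd\theta\le e^{2L}\dd y$, we obtain
\begin{equation}\label{tiny}
\int_Sm_\pm\dd s\dd\theta\lesssim e^{-L}.
\end{equation}
Moreover, $\Theta_{\tau_\pm}=\Lambda(s)+O(\eta)+o(1)$ on $S$, where the constant in $O(\eta)$ does not depend on $\eta$.

\smallskip
\textbf{Step 4: Conclusion.} Suppose that $S\subset\{s<s_*\}$. By \eqref{sstar}, $R_-=\ovr-L^{-2}$ on $S$ if first $\eta$ and then $\eps$ are small. Thus $|\rho-\ovr|\le L^{-2}+m_-$, and \eqref{tiny} gives $L\int_S|\rho-\ovr|\dd s\dd\theta\to0$. By \eqref{criterion} with $c_\eps=\ovr$, we have $g=0$ in the interior of $S$.

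Suppose that $S\subset\{s_*<s<s_c\}$. For small $\eta$ and $\eps$ we have $R_+\le\ovr-2c$ on $S$. By \eqref{tiny}, the measure of $S\cap\{\rho>\ovr-c\}$ tends to zero. On the rest of $S$, $|q_\eps|\lesssim\lambda r\to0$. Since $q_\eps$ is bounded in $L^2(S)$, it tends to zero in $L^1(S)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:drag}}
By Lemma~\ref{lem:jam}, $qg=0$ in the upstream half for a.e.\ $s<s_c$. Hence \eqref{compl} gives $\int_{\{\cos\theta>0\}}q(F+q)\dd\theta\le0$. There $q\ge0$ and $F\ge0$, so $q=0$ in the downstream half. Using \eqref{ODE} and \eqref{ks}, we have found
\[
(g,V')=\begin{cases}(F_+,\ d/k_2)&\text{for }0<s<s_*,\\(F,\ d/k_1)&\text{for }s_*<s<s_c,\\(0,\ d/k_0)&\text{for }s_c<s<1.\end{cases}
\]
In particular, $V$ is real. On $(s_*,s_c)$ we have $w=\frac{k_1}{2\pi\nu}\frac{V'}V=\frac1\gamma\frac{V'}V$. Therefore \eqref{sstar} becomes
\[
\frac{V(s_*)}{V(s_c)}=\Big(\frac{\rho_0}\ovr\Big)^\gamma.
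\]
It follows that
\[
d\,s_c=k_2V(s_*)+k_1\big(V(s_c)-V(s_*)\big)=k(\rho_0)V(s_c),
\]
and hence
\[
V(1)=V(s_c)+\frac{(1-s_c)\,d}{k_0}=\K(\rho_0)\,d.
\]
This is the first assertion.

In all cases, including $d=0$ and $s_c=0$, we have $g^2=gF$. By weak lower semicontinuity on compact subsets of $Z$ and by \eqref{ODE},
\[
\liminf_{\eps\to0}E_j\ge\int_Z\frac{d^2\sin^2\theta}{4\pi^2\mu}+\frac{gF}\nu\dd s\dd\theta=d\int_0^1\Re V'\dd s=\frac{|V(1)|^2}{\K(\rho_0)}.
\]
Since $\vU_j\to V(1)$, this is the second assertion.\qed

\appendix
\section{Existence of weak solutions}\label{sec:app}

Steady flows with hard-sphere pressure were constructed in \cite{CFJP18,FN18}, for other data. For completeness, we adapt this approach, which is based on \cite{Lio98}, to our setting.

\begin{prop}
For every $\eps$, system \eqref{NSE} has a weak solution in the sense of Definition~\ref{def}.
\end{prop}

\begin{proof}
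We absorb $\Ma$ into $p$. All integrals are over $\Omega=D_\eps$, and constants may depend on $\eps$.

\smallskip
\textbf{Step 1: Approximation.} For $0<\delta<(\ovr-\rho_M)/2$, put $\hat\rho=\min\{\rho_+,\ovr\}$ and
\[
p_\delta(\rho)=p\big(\min\{\rho_+,\ovr-\delta\}\big)+\delta^{-1}(\rho-\ovr+\delta)_+.
\]
For $t\in(0,1]$, we look for $(\rho,\vu)\in W^{1,2}(\Omega)\times W^{1,2}_0(\Omega)$ such that, for all $(\psi,\phi)$ in the same space,
\begin{align}
\delta\int\nabla\rho\cdot\nabla\psi+(\rho-\rho_M)\psi&=t\int\hat\rho\,\vu\cdot\nabla\psi,\label{ap1}\\
\int\ms(\nabla\vu):\nabla\phi&=t\int p_\delta(\rho)\div\phi+\hat\rho\,\Big(\vf\cdot\phi+\tfrac12(\vu\cdot\nabla\phi)\cdot\vu-\tfrac12(\vu\cdot\nabla\vu)\cdot\phi\Big).\label{ap2}
\end{align}
The right-hand sides define a continuous compact map into the dual space. The choices $\psi=\rho_-$ and $\psi=1$ show that $\rho\ge0$ and that its mean is $\rho_M$.

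If $G$ is nondecreasing, Lipschitz, and constant near $0$, the choice $\psi=\int_{\rho_M}^\rho G'(\xi)/\hat\xi\dd\xi$ gives
\begin{equation}\label{ap3}
\int G(\rho)\div\vu\le0.
\end{equation}
By approximation, this holds for all nondecreasing Lipschitz $G$. Taking $G=p_\delta$ and $\phi=\vu$, we bound $\vu$ in $W^{1,2}$, independently of $t$ and $\delta$. Then $\psi=\rho-\rho_M$ bounds $\rho$ in $W^{1,2}$, independently of $t$. Schaefer's fixed point theorem gives a solution $(\rho_\delta,\vu_\delta)$ for $t=1$.

\smallskip
\textbf{Step 2: The weak limit.} By \eqref{ap2} and Ne\v cas' inequality, $p_\delta(\rho_\delta)$ minus its mean is bounded in $L^2$. The mean is bounded too, since $\{\rho_\delta\le(\rho_M+\ovr)/2\}$ has measure bounded from below. Hence $\|\rho_\delta-\hat\rho_\delta\|_{L^2}\le C\delta$. Taking $\psi=\rho_\delta$ and integrating by parts on the right gives $\delta\|\nabla\rho_\delta\|_{L^2}^2\le C$. Along a subsequence,
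\[
\hat\rho_\delta\weak\rho\ \text{ and }\ p_\delta(\rho_\delta)\weak\bar p\ \text{ in }L^2,\qquad\vu_\delta\weak\vu\ \text{ in }W_0^{1,2}.
\]
The choice $\psi=\vu_\delta\cdot\phi$ shows that
\[
\int\hat\rho_\delta\big((\vu_\delta\cdot\nabla\phi)\cdot\vu_\delta+(\vu_\delta\cdot\nabla\vu_\delta)\cdot\phi\big)=O(\sqrt\delta)\,\|\phi\|_{W^{1,3}}.
\]
Thus the limit solves \eqref{NSE} with $\bar p$ in place of $p(\rho)$, and the continuity equation holds in $\mathcal D'(\R^2)$.

\smallskip
\textbf{Step 3: Strong convergence.} Let $W_\delta=\nu\div\vu_\delta-p_\delta(\rho_\delta)+\ii\mu\curl\vu_\delta$. It is bounded in $L^2$, and by Step~2, $\bar\del W_\delta$ is precompact in $W^{-1,3/2}$. By elliptic regularity, $W_\delta$ is precompact in $L^{3/2}_{loc}$, hence in $L^1(\Omega)$. Moreover, $\int\hat\rho_\delta\div\vu_\delta\le0$ by \eqref{ap3}, and $\int\rho\div\vu=0$ by \eqref{DL} with $b$ approximating $\rho\log\rho$. Therefore
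\[
\limsup_{\delta\to0}\int\hat\rho_\delta\,p_\delta(\rho_\delta)\le-\lim_{\delta\to0}\int\hat\rho_\delta\Re W_\delta=\int\rho\,\bar p.
\]
With $\rho^n=\min\{\rho,\ovr-1/n\}$, this gives
\[
\limsup_{\delta\to0}\int(\hat\rho_\delta-\rho^n)\big(p_\delta(\rho_\delta)-p(\rho^n)\big)\le\int(\rho-\rho^n)\,\bar p\le\frac Cn.
\]
For small $\delta$ the integrand is nonnegative. Where $|\hat\rho_\delta-\rho^n|\ge\eta$, it is bounded from below by a positive constant depending only on $\eta$, since $p$ is strictly increasing. Letting $n\to\infty$, we see that $\rho_\delta\to\rho$ in measure. Fatou's lemma and the $L^2$ bound for the pressure now give $\rho<\ovr$ a.e.\ and $\bar p=p(\rho)\in L^2$.
\end{proof}

\end{document}
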